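# Layer-commutative Read-once Oblivious ABPs: Simulations, Separations and a Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A read-once oblivious algebraic branching program (ROABP) is *layer-commutative* if its layers commute with one another. It is *commutative* if all its coefficient matrices commute. Ramya and Tengse asked whether the two models are equivalent up to a polynomial change in width.

We show that they are for every constant individual degree, and for arbitrary degree when each layer's algebra has a bounded number of generators modulo commutators. We also give explicit polynomials of constant individual degree with layer-commutative width $w$ and commutative width at least $w^{1.08}$. So in this regime the two models differ by a power, and only by a power.

For unrestricted degree we give a quasi-polynomial simulation and a barrier. No rank method can prove a lower bound above $w^5$ for a polynomial of layer-commutative width $w$, even against diagonal ROABPs.

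These results fall short of the two main conjectures of Ramya and Tengse, on commutative versus diagonal ROABPs and on Waring rank. We do not settle either.

## 1 Introduction

An ROABP of width $w$ computes a polynomial as
$$f(\mathbf x)=u^{\mathsf T}M_1(x_1)\cdots M_n(x_n)\,v,\qquad M_j(x_j)=\sum_{a=0}^{d}A_{j,a}x_j^a, \tag{1}$$
where the *coefficient matrices* $A_{j,a}$ are $w\times w$. The model was introduced by Forbes and Shpilka [FS13]. For a fixed variable order, the optimal width is given by Nisan's rank characterisation [Nis91].

Much less is known once the matrices must satisfy algebraic conditions. Ramya and Tengse [RT22] considered four measures of a polynomial $f$:

- $\mathrm{any}(f)$ is the least $w$ such that $f$ has an ROABP of width $w$ in every order.
- $\mathrm{lc}(f)$ is the least width of a *layer-commutative* ROABP, in which $M_i(x_i)$ and $M_j(x_j)$ commute for all $i\ne j$.
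- $\mathrm{comm}(f)$ is the least width of a *commutative* ROABP, in which all the $A_{j,a}$ commute.
- $\mathrm{diag}(f)$ is the least width of a *diagonal* ROABP. This is the rank of the coefficient tensor of $f$.

These satisfy
$$\mathrm{any}(f)\le \mathrm{lc}(f)\le \mathrm{comm}(f)\le \mathrm{diag}(f).$$

Ramya and Tengse conjectured that the last inequality can have a super-polynomial gap. They showed that such a gap would separate Waring rank from the dimension of partial derivatives. They also asked whether the first two inequalities are tight up to polynomial factors.

Bhargava and Tengse [BT24] later proved that $\mathrm{comm}(f)$ is at most the dimension of partial derivatives of $f$, when $f$ is homogeneous. Polynomial-size hitting sets are now known for polynomials with few partial derivatives [BLM+26]. Neither result compares $\mathrm{lc}$ with $\mathrm{comm}$, which is the subject of this paper.

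**Question 1.1** ([RT22]). Is $\mathrm{comm}(f)\le\mathrm{poly}(n,d,\mathrm{lc}(f))$ for every $n$-variate $f$ of individual degree $d$?

The difference between the two models lies inside a single layer. In a layer-commutative ROABP, the matrices $A_{j,0},\dots,A_{j,d}$ may generate an arbitrary non-commutative algebra, and this may happen in every layer. Making the layers commutative one at a time, in the obvious way, costs a factor exponential in $n$.

### 1.1 Our Results

Let $\mathcal A_j$ be the unital algebra generated by $A_{j,0},\dots,A_{j,d}$. Let $J_j$ be its two-sided ideal generated by commutators.

**Theorem 1.2 (Simulation).** Let $f$ have individual degree at most $d$ and a layer-commutative ROABP of width $w$.

1. If each $\mathcal A_j/J_j$ is generated by $k$ elements as a unital algebra, then $\mathrm{comm}(f)\le w^{2k+4}$. In particular, $\mathrm{comm}(f)\le w^{2d+6}$ always holds.
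2. In all cases, $\mathrm{comm}(f)\le w^3(w^2+d+2)^{2\log_2 w}$.

Neither bound depends on $n$. The first answers Question 1.1 positively for every constant individual degree. The next theorem shows that the exponent cannot be brought down to $1$.

**Theorem 1.3 (Separations).** There are explicit families $\{f_t\}$ and $\{h_t\}$, of constant individual degree, in $O(t)$ variables and with coefficients in $\{0,\pm1\}$, and there are widths $w_t,w_t'=2^{\Theta(t)}$, such that

1. $\mathrm{lc}(f_t)\le w_t$ and $\mathrm{comm}(f_t)\ge w_t^{1.08}$;
2. $\mathrm{any}(h_t)\le w'_t$ and $\mathrm{comm}(h_t)\ge (w'_t)^{1.44}$.

Both lower bounds also hold for limits of commutative ROABPs.

The polynomial $h_t$ is a product of determinants. Its lower bound is essentially the recursive Koszul flattening bound of Han, Ju and Kim [HJK25], read through the cactus barrier, and we include it for comparison. The new separation is the first one.

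Our lower bounds use a *rank method*. This is a linear map $L$ from polynomials to matrices. If $L$ has rank at most $\rho(L)$ on products of univariates, then $\mathrm{diag}(f)\ge\operatorname{rank}L(f)/\rho(L)$. Nisan's matrices, partial derivatives, shifted partial derivatives and Young flattenings are all of this form. We show that no such method can refute Question 1.1.

**Theorem 1.4 (Barrier).** For every rank method $L$ and every polynomial $f$, in any number of variables and of any individual degree,
$$\operatorname{rank}L(f)\le\rho(L)\cdot \mathrm{lc}(f)^5 .$$

### 1.2 An overview of the proofs

**Few sets of layers are jointly non-commutative.** Call a set $S\subseteq[n]$ of layers *active* if $\prod_{j\in S}J_j\neq0$. We show that there are at most $w^2$ active sets, however large $n$ is.

Now suppose that every coefficient matrix of layer $j$ is written as a well-behaved part plus an error in $J_j$. Expanding the product of the layers gives $2^n$ terms, but only the terms indexed by active sets survive. Each of our three upper bounds comes from a different splitting of this kind.

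**Simulations.** For the first part of Theorem 1.2, the well-behaved part is an ordered polynomial in $k$ generators. The $i$-th generators of all the layers commute with one another, so each value of $i$ gets its own tensor factor. For the second part, we use a linear section of $\mathcal A_j\to\mathcal A_j/J_j$. Its failure to be multiplicative lies in $J_j$.

**The barrier.** We add a scalar variable to each coefficient matrix and conjugate by a translation operator. Commuting matrices would disappear under this conjugation, leaving only the scalars. In general, what remains of layer $j$ lies in $J_j$.

**The separations.** Wedge products with vectors anticommute. Tensoring with Pauli matrices makes $k$ such layers commute, at a cost of $2^{k/2}$ in width. A Koszul flattening shows that full commutativity costs exponentially more.

### 1.3 Landscape of ROABP classes

For constant individual degree, the worst-case exponent relating $\mathrm{comm}$ to $\mathrm{lc}$ now lies between $1.08$ and $2d+6$.

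Theorem 1.4 extends the cactus barrier [Gał17, EGOW18, GMOW19, Buc26]. In the present language, that barrier says $\operatorname{rank}L(f)\le\rho(L)\,\mathrm{comm}(f)$. The arguments of [EGOW18, GMOW19] also give $\operatorname{rank}L(f)\le\rho(L)\,2^n\,\mathrm{any}(f)$. This is a polynomial barrier only when $n$ is logarithmic in the width, whereas Theorem 1.4 has no factor depending on $n$. For three-way tensors, Lovitz [Lov26] has recently determined the worst-case strength of rank methods almost exactly.

## 2 Preliminaries

We work over $\mathbb C$. For $\mathbf a\in\{0,\dots,d\}^n$, we write $f_{\mathbf a}$ for the coefficient of $\mathbf x^{\mathbf a}$ in $f$. Thus (1) says
$$f_{\mathbf a}=u^{\mathsf T}A_{1,a_1}\cdots A_{n,a_n}v .$$

Comparing coefficients shows that (1) is layer-commutative exactly when $\mathcal A_i$ and $\mathcal A_j$ commute elementwise for all $i\neq j$.

**Fact 2.1** ([Nis91]). For $Z\subseteq[n]$, arrange the coefficients of $f$ in a matrix whose rows are indexed by $(a_j)_{j\in Z}$ and whose columns are indexed by $(a_j)_{j\notin Z}$. Then $\mathrm{any}(f)$ is the largest rank of these matrices.

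**Definition 2.2 (Rank methods).** A rank method is a linear map $L$ from $n$-variate polynomials of individual degree at most $d$ to matrices of a fixed size. We write $\rho(L)$ for the largest rank of $L(g_1(x_1)\cdots g_n(x_n))$ over univariates $g_j$.

We shall obtain commutative ROABPs from commutative algebras, as in [RT22, BT24].

**Lemma 2.3.** Let $B$ be a commutative unital algebra, let $b_{j,a}\in B$, and let $\psi$ be a linear functional on $B$ with $\psi(b_{1,a_1}\cdots b_{n,a_n})=f_{\mathbf a}$ for all $\mathbf a$. Then $\mathrm{comm}(f)$ is at most the rank of the bilinear form $(p,q)\mapsto\psi(pq)$. In particular, $\mathrm{comm}(f)\le\dim B$.

*Proof.* The set $I=\{p:\psi(pB)=0\}$ is an ideal whose codimension is the rank of the form, and $\psi$ vanishes on it. Let $A_{j,a}$ be multiplication by $b_{j,a}$ on $B/I$. Let $v$ be the class of $1$, and let $u^{\mathsf T}$ be the functional induced by $\psi$. ∎

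## 3 Algebraic structure of layer-commutative ROABPs

Fix a layer-commutative ROABP (1) of width $w$. For $S\subseteq[n]$, let $J_S$ be the span of all products $\prod_{j\in S}N_j$ with $N_j\in J_j$, and put $J_\emptyset=\mathbb C\cdot I$. The order of the factors does not matter, because they come from different layers.

**Definition 3.1.** The family of *active sets* is $\mathcal F=\{S\subseteq[n]:J_S\ne0\}$.

**Lemma 3.2.** We have $|\mathcal F|\le w^2$, and $2^{|S|}\le w^2$ for every $S\in\mathcal F$.

*Proof.* The ideal $J_j$ is spanned by elements $p\,[b,c]\,q$ with $p,b,c,q\in\mathcal A_j$. Since different layers commute,
$$\prod_{j\in S}p_j[b_j,c_j]q_j=\Big(\prod_{j\in S}p_j\Big)\Big(\prod_{j\in S}[b_j,c_j]\Big)\Big(\prod_{j\in S}q_j\Big).$$
So for each $S\in\mathcal F$ we can choose $b_j^S,c_j^S\in\mathcal A_j$, for $j\in S$, with $\prod_{j\in S}[b_j^S,c_j^S]\ne0$.

Put $e_S=\prod_{j\in S}c_j^S$. Let $D_S$ be the composition of the commuting linear maps $X\mapsto[b_j^S,X]$, for $j\in S$. Then
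$$D_S(e_S)=\prod_{j\in S}[b_j^S,c_j^S]\neq0 .$$
If some $j\in S$ is not in $S'$, then $b_j^S$ commutes with $e_{S'}$, and so $D_S(e_{S'})=0$.

Suppose that $\sum_{S\in\mathcal F}\lambda_Se_S=0$ is a nontrivial relation. Choose $S$ maximal under inclusion with $\lambda_S\ne0$. Applying $D_S$ gives $\lambda_SD_S(e_S)=0$, a contradiction. Hence the $w\times w$ matrices $e_S$ are linearly independent, and $|\mathcal F|\le w^2$.

Every subset of an active set is active, so $2^{|S|}\le|\mathcal F|\le w^2$. ∎

The errors can therefore be collected in one small commutative algebra.

**Construction 3.3.** Let $\mathcal D=\bigoplus_{S\subseteq[n]}J_S$, an external direct sum. For $X\in J_S$ and $Y\in J_{S'}$, define their product in $\mathcal D$ to be the matrix $XY\in J_{S\cup S'}$ if $S\cap S'=\emptyset$, and zero otherwise.

This product is associative and unital. It is commutative because matrices coming from disjoint sets of layers commute. By Lemma 3.2, $\dim\mathcal D\le w^4$. Let $\iota$ be the linear map from $\mathcal D$ to $w\times w$ matrices that is the inclusion on each summand.

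## 4 Proofs of the main theorems

### 4.1 The simulations

*Proof of Theorem 1.2, part 1.* Choose $G_{j,1},\dots,G_{j,k}\in\mathcal A_j$ whose images generate the commutative algebra $\mathcal A_j/J_j$. Every coefficient matrix can then be written as
$$A_{j,a}=\sum_{\mathbf e}\lambda_{j,a,\mathbf e}\,G_{j,1}^{e_1}\cdots G_{j,k}^{e_k}+N_{j,a},\qquad N_{j,a}\in J_j. \tag{2}$$

For $i\in[k]$, let $\mathcal C_i$ be the unital algebra generated by $G_{1,i},\dots,G_{n,i}$. These generators lie in different layers, so $\mathcal C_i$ is commutative. It has dimension at most $w^2$. Put
$$B=\mathcal C_1\otimes\cdots\otimes\mathcal C_k\otimes\mathcal D,\qquad \psi(c_1\otimes\cdots\otimes c_k\otimes X)=u^{\mathsf T}c_1\cdots c_k\,\iota(X)\,v .$$
Regarding $N_{j,a}$ as an element of the summand $J_{\{j\}}$ of $\mathcal D$, define
$$b_{j,a}=\sum_{\mathbf e}\lambda_{j,a,\mathbf e}\,G_{j,1}^{e_1}\otimes\cdots\otimes G_{j,k}^{e_k}\otimes1+1\otimes\cdots\otimes1\otimes N_{j,a}.$$

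Expand $\prod_jb_{j,a_j}$. A term takes the error $N_{j,a_j}$ for $j$ in some set $S$, and an exponent vector $\mathbf e_j$ for each $j\notin S$. Apart from the scalars $\lambda$, its image under $\psi$ is
$$u^{\mathsf T}\Big(\prod_{j\notin S}G_{j,1}^{e_{j,1}}\Big)\cdots\Big(\prod_{j\notin S}G_{j,k}^{e_{j,k}}\Big)\Big(\prod_{j\in S}N_{j,a_j}\Big)v .$$
We may regroup the factors by layer, since this only exchanges matrices from different layers. The result is the corresponding term in the expansion of $u^{\mathsf T}\prod_jA_{j,a_j}v$ by (2).

Thus $\psi(\prod_jb_{j,a_j})=f_{\mathbf a}$, and Lemma 2.3 gives $\mathrm{comm}(f)\le\dim B\le w^{2k+4}$. Taking the coefficient matrices themselves as generators gives $k=d+1$. ∎

*Proof of Theorem 1.2, part 2.* Let $R_j=\mathbb C[z_{j,0},\dots,z_{j,d}]$, and let $\mathfrak m_j$ be the ideal generated by its variables. Let $\pi_j:R_j\to\mathcal A_j/J_j$ be the homomorphism sending $z_{j,a}$ to the class of $A_{j,a}$. Put
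$$B_j=R_j/(\ker\pi_j\cap\mathfrak m_j^2).$$
Then $\dim B_j\le w^2+d+2$, the map $\pi_j$ factors through $B_j$, and the $z_{j,a}$ are linearly independent in $B_j$.

We can therefore choose a linear map $\sigma_j:B_j\to\mathcal A_j$ that lifts $\pi_j$ and satisfies $\sigma_j(z_{j,a})=A_{j,a}$. Since $\pi_j$ is multiplicative,
$$\omega_j(p,q):=\sigma_j(pq)-\sigma_j(p)\sigma_j(q)\in J_j .$$

On $B=B_1\otimes\cdots\otimes B_n$, define $\psi(\bigotimes_jp_j)=u^{\mathsf T}\prod_j\sigma_j(p_j)\,v$. Then $\psi(\bigotimes_jz_{j,a_j})=f_{\mathbf a}$. For $p=\bigotimes_jp_j$ and $q=\bigotimes_jq_j$,
$$\psi(pq)=\sum_{S\in\mathcal F}u^{\mathsf T}\Big(\prod_{j\notin S}\sigma_j(p_j)\Big)\Big(\prod_{j\in S}\omega_j(p_j,q_j)\Big)\Big(\prod_{j\notin S}\sigma_j(q_j)\Big)v ,$$
because the terms with $S\notin\mathcal F$ vanish.

The term indexed by $S$ depends on $p$ only through the linear map
$$p\longmapsto\Big(u^{\mathsf T}\prod_{j\notin S}\sigma_j(p_j)\Big)\otimes\bigotimes_{j\in S}p_j .$$
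So it is a bilinear form of rank at most $w(w^2+d+2)^{|S|}$. By Lemma 3.2 there are at most $w^2$ terms, and $|S|\le2\log_2w$. Lemma 2.3 completes the proof. ∎

### 4.2 The barrier

We prove a more precise statement, which we also need for the separations.

**Proposition 4.1.** If $f$ has a layer-commutative ROABP of width $w$ with active family $\mathcal F$, then for every rank method $L$,
$$\operatorname{rank}L(f)\le\rho(L)\,w\sum_{S\in\mathcal F}2^{|S|}.$$

Theorem 1.4 follows, because Lemma 3.2 bounds the sum by $w^4$. For a commutative ROABP we have $\mathcal F=\{\emptyset\}$, and we recover the cactus barrier:
$$\operatorname{rank}L(f)\le\rho(L)\,\mathrm{comm}(f). \tag{3}$$

*Proof of Proposition 4.1.* Write $\rho=\rho(L)$ and $L_{\mathbf a}=L(\mathbf x^{\mathbf a})$. Introduce variables $y_{j,a}$ and put
$$\mathbf L(\mathbf y)=\sum_{\mathbf a}L_{\mathbf a}\prod_jy_{j,a_j}.$$
This is the value of $L$ on a general product of univariates, so it has rank $\rho$ over $\mathbb C(\mathbf y)$. Also put
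$$\Theta=\sum_{\mathbf a}\prod_j\big(y_{j,a_j}I+A_{j,a_j}\big)\otimes L_{\mathbf a}.$$
At $\mathbf y=0$ we have $L(f)=(u^{\mathsf T}\otimes I)\,\Theta\,(v\otimes I)$. Hence $\operatorname{rank}L(f)$ is at most the rank of $\Theta$ over $\mathbb C(\mathbf y)$.

**A normalised rank.** Let $P_m$ be the space of polynomials in $\mathbf y$ of degree at most $m$. For finite-dimensional spaces $E,E'$ and a $\mathbb C$-linear operator $\Xi:\mathbb C[\mathbf y]\otimes E\to\mathbb C[\mathbf y]\otimes E'$, define
$$\operatorname{rk}\Xi=\limsup_{m\to\infty}\frac{\dim\Xi(P_m\otimes E)}{\dim P_m}.$$
We use four properties of this quantity.

1. It is subadditive.
2. It is unchanged by composing on the left with an injective operator. It is also unchanged by composing on the right with an operator that restricts to a bijection of every $P_m\otimes E$.
3. If $\Xi$ raises degrees by a bounded amount, then $\operatorname{rk}(\Xi'\Xi)\le\dim E'$ for every $\Xi'$. This holds because $\dim P_{m+c}/\dim P_m\to1$ for fixed $c$.
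4. If $\Xi$ is multiplication by a polynomial matrix of rank $r$ over $\mathbb C(\mathbf y)$, then $\operatorname{rk}\Xi\ge r$. Indeed, $\Xi$ is injective on the coordinates given by $r$ independent columns.

By the last property, it suffices to bound $\operatorname{rk}\Theta$.

**Translating the layers away.** Write $\partial_{j,a}=\partial/\partial y_{j,a}$. On $\mathbb C[\mathbf y]\otimes\mathbb C^w$, define
$$g_j=\exp(A_{j,0}\partial_{j,0})\exp(A_{j,1}\partial_{j,1})\cdots\exp(A_{j,d}\partial_{j,d}).$$
Each series is a finite sum on any given polynomial, and $g_j$ restricts to a bijection of $P_m\otimes\mathbb C^w$. Let $E_{j,a}$ be the product of the factors of $g_j$ with index less than $a$. The identity $\exp(A\partial)\,y\,\exp(-A\partial)=y+A$ gives
$$g_j\,y_{j,a}\,g_j^{-1}=y_{j,a}+E_{j,a}A_{j,a}E_{j,a}^{-1}.$$

Since $\mathcal A_j/J_j$ is commutative, $A_{j,a}-E_{j,a}A_{j,a}E_{j,a}^{-1}$ is a power series in $\partial_{j,0},\dots,\partial_{j,d}$ with coefficients in $J_j$. The same is true of its conjugate by $g_j$. Therefore
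$$y_{j,a}+A_{j,a}=g_j\,(y_{j,a}+N_{j,a})\,g_j^{-1},$$
where $N_{j,a}$ is such a power series. In particular, $N_{j,a}$ does not raise degrees.

Operators belonging to different layers commute. With $g=\prod_jg_j$, we obtain
$$\Theta=(g\otimes I)\Big(\sum_{S\subseteq[n]}\Theta_S\Big)(g^{-1}\otimes I),\qquad
\Theta_S=\sum_{\mathbf a}\prod_{j\in S}N_{j,a_j}\prod_{j\notin S}y_{j,a_j}\otimes L_{\mathbf a}.$$
If $S\notin\mathcal F$, then $\Theta_S=0$. It remains to show that $\operatorname{rk}\Theta_S\le2^{|S|}w\rho$.

**One active set.** This step uses the Taylor expansion argument of [EGOW18, GMOW19]. Let $K$ be the field of rational functions in the variables $y_{j,a}$ with $j\notin S$. For $\mathbf b\in\{0,\dots,d\}^S$, let $\widetilde L_{\mathbf b}$ be the coefficient of $\prod_{j\in S}y_{j,b_j}$ in $\mathbf L$. It is a matrix over $K$.

Factor $\mathbf L=UV$ over $\mathbb C(\mathbf y)$, where $U$ has $\rho$ columns. Choose a complex value $\eta$ for the variables of the layers in $S$ at which $U$ and $V$ are both defined over $K$.

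The matrix $\mathbf L$ is linear in the variables of each layer. So applying $\prod_{j\in S}\partial_{j,b_j}$ to it gives $\widetilde L_{\mathbf b}$. Evaluating the product rule at $\eta$ gives
$$\widetilde L_{\mathbf b}=\sum_{Z\subseteq S}U_{\mathbf b|_Z}\,V_{\mathbf b|_{S\setminus Z}},$$
where the factors are the corresponding derivatives of $U$ and $V$ at $\eta$. They are matrices over $K$.

Let $\delta$ be a common denominator of their entries. For a partial assignment $\mathbf c$, write $N_{\mathbf c}=\prod_jN_{j,c_j}$. For $j\in S$, the operators $N_{j,a}$ commute with polynomials in the variables of the layers outside $S$. Hence
$$\delta^2\,\Theta_S=\sum_{Z\subseteq S}\Big(\sum_{\mathbf c\in\{0,\dots,d\}^Z}N_{\mathbf c}\otimes\delta U_{\mathbf c}\Big)\Big(\sum_{\mathbf c'\in\{0,\dots,d\}^{S\setminus Z}}N_{\mathbf c'}\otimes\delta V_{\mathbf c'}\Big).$$

In each summand, the right factor raises degrees by a bounded amount and takes values in $\mathbb C[\mathbf y]\otimes\mathbb C^w\otimes\mathbb C^\rho$. So each summand has normalised rank at most $w\rho$. Multiplication by $\delta^2$ is injective, and therefore $\operatorname{rk}\Theta_S\le2^{|S|}w\rho$. ∎

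### 4.3 The separations

**Construction 4.2.** Let $a\ge0$ and $k\ge1$, and put $N=2a+k$. Let $e_1,\dots,e_N$ be a basis of $V=\mathbb C^N$, and write $\Lambda^s$ for $\Lambda^sV$. For $a$-subsets $P,Q\subseteq[N]$ and $\mathbf i\in[N]^k$, define $c(P,\mathbf i,Q)\in\{0,\pm1\}$ by
$$e_P\wedge e_{i_1}\wedge\cdots\wedge e_{i_k}\wedge e_Q=c(P,\mathbf i,Q)\,e_1\wedge\cdots\wedge e_N .$$
Number the $a$-subsets of $[N]$ by $\nu(P)=0,1,\dots$, and put
$$g_{a,k}=\sum_{P,\mathbf i,Q}c(P,\mathbf i,Q)\;x_0^{\nu(P)}x_1^{i_1-1}\cdots x_k^{i_k-1}x_{k+1}^{\nu(Q)}.$$

**Lemma 4.3.** We have $\mathrm{any}(g_{0,k})\le2^k$. If $a$ and $k$ are even, then $\mathrm{lc}(g_{a,k})\le2^{N+k/2}$.

*Proof.* When $a=0$, each matrix in Fact 2.1 factors through a single exterior power of $V$. This proves the first claim.

For the second, take pairwise anticommuting invertible matrices $\gamma_1,\dots,\gamma_k$ of size $2^{k/2}$. Tensor products of Pauli matrices provide these. On $\Lambda(V)\otimes\mathbb C^{2^{k/2}}$, use the following coefficient matrices:

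- $(e_P\wedge\cdot)\otimes I$ in layer $0$;
- $(e_i\wedge\cdot)\otimes\gamma_j$ in layer $j$, for $j\in[k]$;
- $(e_Q\wedge\cdot)\otimes I$ in layer $k+1$.

Since $a$ is even, the two outer layers commute with all layers. Matrices from two different middle layers anticommute in both tensor factors, so they commute.

The product of one matrix from each layer is
$$c(P,\mathbf i,Q)\,(e_1\wedge\cdots\wedge e_N\wedge\cdot)\otimes\gamma_1\cdots\gamma_k .$$
This is $c(P,\mathbf i,Q)$ times a fixed nonzero matrix. A suitable choice of $u$ and $v$ therefore gives $g_{a,k}$. ∎

The lower bound applies a Koszul flattening [LO15] in every middle layer, as was done for the determinant in [HJK25].

**Lemma 4.4.** There is a rank method $L$ with
$$\frac{\operatorname{rank}L(g_{a,k})}{\rho(L)}\ \ge\ \beta(a,k):=\binom Na\prod_{j=1}^k\frac N{a+j}.$$

*Proof.* Put $p_j=N-a-j$. For $z\in V$, let $W_j(z):\Lambda^{p_j}\to\Lambda^{p_j+1}$ be the map $\xi\mapsto z\wedge\xi$. It has rank at most $\binom{N-1}{p_j}$.

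Let $L$ send the monomial indexed by $(P,\mathbf i,Q)$ to
$$E_{Q,P}\otimes W_1(e_{i_1})\otimes\cdots\otimes W_k(e_{i_k}),$$
where $E_{Q,P}$ is the matrix unit on $\Lambda^a$ taking $e_P$ to $e_Q$. Let $L$ send all other monomials to zero. A product of univariates is sent to a matrix of rank at most one, tensored with $W_1(z_1)\otimes\cdots\otimes W_k(z_k)$ for some $z_j\in V$. Thus
$$\rho(L)\le\prod_j\binom{N-1}{p_j}.$$

The wedge pairing identifies $\Lambda^{a+k}$ with $\Lambda^a$. Under this identification, $L(g_{a,k})$ is the composition $\ell_k\cdots\ell_1$. Here $\ell_j$ acts on the first tensor factor and on the factor belonging to layer $j$, by
$$\ell_j:\Lambda^{a+j-1}\otimes\Lambda^{p_j}\to\Lambda^{a+j}\otimes\Lambda^{p_j+1},\qquad\alpha\otimes\xi\mapsto\sum_i(\alpha\wedge e_i)\otimes(e_i\wedge\xi).$$

Let $V'$ be a second copy of $V$. In $\Lambda(V\oplus V')$, the map $\ell_j$ is multiplication by the symplectic form $\sum_ie_i\wedge e_i'$, on elements of total degree $(a+j-1)+p_j=N-1$. By the linear-algebraic hard Lefschetz theorem, this multiplication is an isomorphism from $\Lambda^{N-1}(V\oplus V')$ to $\Lambda^{N+1}(V\oplus V')$.

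So every $\ell_j$ is injective, and
$$\operatorname{rank}L(g_{a,k})=\binom Na\prod_j\binom N{p_j}.$$
Finally, $\binom N{p_j}\big/\binom{N-1}{p_j}=N/(N-p_j)=N/(a+j)$. ∎

*Proof of Theorem 1.3.* Let $G$ be a product of $t$ copies of $g_{a,k}$ on disjoint sets of variables. Tensor products of ROABPs give $\mathrm{lc}(G)\le\mathrm{lc}(g_{a,k})^t$. Fact 2.1 gives $\mathrm{any}(G)\le\mathrm{any}(g_{a,k})^t$.

The rank method $L^{\otimes t}$ satisfies $\rho(L^{\otimes t})=\rho(L)^t$, and its rank on $G$ is $(\operatorname{rank}L(g_{a,k}))^t$. By (3) and Lemma 4.4,
$$\mathrm{comm}(G)\ge\beta(a,k)^t .$$
Matrix rank is lower semicontinuous, so this bound also holds for limits of commutative ROABPs.

For part 1, take $a=k$ even, so that $N=3k$. By Stirling's formula,
$$\ln\beta(k,k)=\ln\frac{(3k)!\,(3k)^k}{((2k)!)^2}=\Big(1+4\ln\tfrac32\Big)k-O(\log k).$$
Lemma 4.3 gives $\mathrm{lc}(g_{k,k})\le2^{7k/2}$, and
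$$\frac{1+4\ln(3/2)}{(7/2)\ln2}=1.0807\ldots$$
Fix a sufficiently large even $k$. Let $f_t$ be the corresponding $G$, and put $w_t=2^{7kt/2}$.

For part 2, take $a=0$. Then $\beta(0,k)=k^k/k!=e^{k-O(\log k)}$, while $\mathrm{any}(g_{0,k})\le2^k$ and $1/\ln2=1.4426\ldots$. Fix a sufficiently large $k$. Let $h_t$ be the corresponding $G$, and put $w'_t=2^{kt}$.

In both cases $k$ is a constant. So the individual degree is constant and there are $O(t)$ variables. ∎

## 5 Open questions

Question 1.1 remains open for growing individual degree. By Theorem 1.2, a counterexample must have layers that need an unbounded number of generators modulo commutators. By Theorem 1.4, its lower bound cannot be proved by a rank method.

We do not know whether Theorem 1.4 holds with $\mathrm{any}(f)$ in place of $\mathrm{lc}(f)$. Lemma 3.2 uses matrices that act on one common space, and ROABPs for different orders do not provide these.

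The conjectures of [RT22] remain open: that $\mathrm{diag}$ can be super-polynomial in $\mathrm{comm}$, and that Waring rank can be super-polynomial in the dimension of partial derivatives.
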